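# A short proof of the blobbed topological recursion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Shadrin proved that the solutions of the abstract loop equations are freely parametrised by their purely holomorphic parts, and they expressed every solution as a sum over bipartite graphs. We give a short, self-contained proof. The graph sum is a solution because fusing two leaves reduces its loop equations to those of a single vertex. The symmetry of the Eynard–Orantin differentials, which the original proof takes as an input, is deduced from one polynomial identity.

## 1. Introduction

### Known proofs

Eynard and Orantin [EO] constructed a distinguished solution $\omega^0$ of the loop equations. Borot, Eynard and Orantin [BEO] formulated these equations abstractly and derived from them the recursion for polar parts. Borot and Shadrin [BS, Theorem 2.2] classified all solutions.

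The proof in [BS, §§2.4–2.6] derives the graph formula by a double induction, with exchanges of residues and four cases of graph surgery. It then checks the loop equations separately. It takes the symmetry of $\omega^0$ from [EO]. That symmetry is a substantial step in itself. It has been proved by substituting the recursion into itself [EO], by Airy structures [KS, ABCO], and by $x$–$y$ duality [ABDKS1].

Borot, Bouchard and Datta [BBD, Theorem 5.15] recently obtained the theorem in a different way, and for more general ramification. They extend the Kontsevich–Soibelman theorem to partial Airy ideals in completed Weyl algebras, construct such ideals from representations of $\mathcal W$-algebras, and translate the resulting differential constraints into loop equations.

### What is new

We prove the theorem of [BS] in its original generality, including both explicit formulas. The contribution is the proof, which uses only Cauchy's formula and finite combinatorics. No result from the papers above is assumed. There are two simplifications.

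1. **The graph formula is verified in one step, without induction** (§4). Once bivalent vertices are inserted on the leaves of the blobs, the graphs are closed under fusing and splitting at a leaf. This proves the loop equations. The purely holomorphic part of the sum is evident, so a short uniqueness argument (§3) shows that every solution arises.

2. **The symmetry of $\omega^0$ is read off from a symmetric formula** (§5). We write $\omega^0_{g,n}$ as the double polar part of an explicit symmetric form. No terms have to be matched, no commutators are computed, and no low-order cases need separate treatment.

Sections 3 and 4 replace [BS, §§2.4–2.6]. Section 5 replaces the input from [EO].

Several ideas have precedents. That loop equations pass through a graph sum is sketched for the KdV graphs in the last remark of [BS, §3.6]. It is set aside there because it does not show that all solutions arise. Related inheritance statements appear in [ABDKS2, Theorem 3.7] and [ABDKS3]. Combining the loop equations by evaluating a characteristic polynomial at $y(z)$ is a familiar device; compare [BE]. The correction term in §5 is modelled on Wick's theorem for the free boson, which also underlies the Airy structure proofs.

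## 2. Statement

Let $\Sigma$ be a Riemann surface, not necessarily connected or compact, and let $P\subset\Sigma$ be finite. This covers both the local and the global curves of [BS]. Let $x,y$ be holomorphic near $P$. At each $p\in P$, assume that $dx$ has a simple zero and $dy(p)\ne0$.

Near $p$, choose a coordinate $\zeta$ with $x=x(p)+\zeta^2/2$, and let $\sigma$ be the involution $\zeta\mapsto-\zeta$. Put
$$\delta(z)=y(z)-y(\sigma z),\qquad \theta=\delta\,dx,\qquad \nu=dx/\delta .$$
Since $\delta$ has a simple zero at $p$, the form $\nu$ is holomorphic and non-vanishing there.

(The hypothesis on $y$ is misprinted in [BS] as $y(p)\neq0$. What is used in [BS, §2.4] is that $\theta$ has exactly a double zero, which means $dy(p)\ne0$. For $y=1$ there is no solution.)

Let $B$ be a symmetric bidifferential on $\Sigma^2$ whose only pole is on the diagonal, where it equals $d\tau_1d\tau_2/(\tau_1-\tau_2)^2$ plus a holomorphic form in every local coordinate $\tau$.

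### Loop equations

A pair $(g,n)$ with $g\geq0$, $n\geq 1$ is *stable* if $2g-2+n>0$. A family $(\omega_{g,n})$ is *admissible* if $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and each stable $\omega_{g,n}$ is a symmetric meromorphic $n$-differential on $\Sigma^n$ with poles only where some variable lies in $P$. For a set $I$ of $n-1$ variables, put
$$S_{g,n}(z;I)=\omega_{g,n}(z,I)+\omega_{g,n}(\sigma z,I),$$
$$Q_{g,n}(z;I)=\omega_{g-1,n+1}(z,\sigma z,I)+\sum_{\substack{h+h'=g\\ J\sqcup J'=I}}\omega_{h,|J|+1}(z,J)\,\omega_{h',|J'|+1}(\sigma z,J'). \tag{1}$$
Terms of negative genus are zero.

Call an expression *regular* if it is holomorphic in $z$ at every point of $P$, the other variables being fixed outside $P$. The *loop equations of type $(g,n)$* say that
$$s_{g,n}=S_{g,n}/dx(z)\qquad\text{and}\qquad q_{g,n}=Q_{g,n}/dx(z)^2$$
are regular. A *solution* is an admissible family satisfying all of them.

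Both $s_{g,n}$ and $q_{g,n}$ are even in $\zeta$, and an even function with at most a simple pole is holomorphic. So these are the equations of [BS], namely that $S_{g,n}$ is holomorphic and $Q_{g,n}$ vanishes to order at least two. For the same reason, the equations of types $(0,1)$ and $(0,2)$ always hold.

We order the pairs $(g,n)$ first by $g+n$ and then by $g$. The two unstable pairs come first. For stable $(g,n)$, let $\widetilde Q_{g,n}$ be (1) without the two terms containing $\omega_{0,1}$. It involves only earlier pairs.

### Polar and holomorphic parts

For a 1-form $\lambda$ meromorphic near $P$, put
$$\mathcal P\lambda(z_0)=\sum_{p\in P}\operatorname*{Res}_{z=p}\lambda(z)\int_p^zB(\cdot,z_0),\qquad \mathcal H=1-\mathcal P .$$
Expand $B(z,z_0)=\sum_{j\ge1}\xi_{p,j}(z_0)\,\zeta^{j-1}d\zeta$ at $z=p$, and let $V$ be the linear span of all the $\xi_{p,j}$. The only pole of $\xi_{p,j}$ is at $p$, with principal part $j\zeta^{-j-1}d\zeta$.

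It follows that $\mathcal P$ takes values in $V$, fixes $V$, and kills holomorphic forms. If $\lambda$ has no residues, then $\mathcal H\lambda$ is holomorphic at $P$. Subscripts on $\mathcal P$ and $\mathcal H$ indicate the variables on which they act. On stable forms, operators in different variables commute, because there are no diagonal poles.

### Graphs

We consider bipartite graphs with black and white vertices, with multiple edges allowed, and with leaves labelled $1,\dots,n$. Each vertex $v$ has a genus $h_v\ge0$ and a valency $d_v$, which counts edges and leaves. A connected graph has genus $g=b_1+\sum_v h_v$, where $b_1$ is its first Betti number. Equivalently,
$$2g-2+n=\sum_v(2h_v-2+d_v). \tag{2}$$

For $A\subseteq\{1,\dots,n\}$, let $\mathrm{Bip}_{g,n}(A)$ be the set of connected graphs of genus $g$ in which

- every vertex is stable;
- every black vertex carries at least one leaf;
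- $A$ is the set of leaves at white vertices.

This set is finite by (2). Automorphisms fix the leaves.

Given forms $\omega^0_{h,d}$ and holomorphic forms $\varphi_{h,d}$, the weight $\operatorname{wt}(\Gamma)$ is defined as follows. Attach a variable to every leaf and every edge. Multiply the factors $\omega^0_{h_v,d_v}$ at black vertices and $\varphi_{h_v,d_v}$ at white vertices. Each edge variable $w$ occurs in one black factor $\alpha$ and one white factor $\phi$. Eliminate it by the pairing
$$(\alpha,\phi)=\sum_{r\text{ pole of }\alpha}\ \operatorname*{Res}_{w=r}\ \alpha(w)\int_r^w\phi . \tag{3}$$
Thus $(\xi_{p,j},\phi)$ is a Taylor coefficient of $\phi$ at $p$, and
$$(B(z,\cdot),\phi)=\phi(z). \tag{4}$$

**Theorem** (Borot–Shadrin). *Fix $x,y,B$ as above.*

**(a)** *The map $\omega\mapsto(\varphi_{g,n}=\mathcal H_1\cdots\mathcal H_n\,\omega_{g,n})_{2g-2+n>0}$ is a bijection from the set of solutions to the set of all families of symmetric holomorphic $n$-differentials indexed by the stable pairs $(g,n)$.*

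**(b)** *Every solution satisfies, for stable $(g,n)$,*
$$\mathcal P_1\omega_{g,n}(z_1,I)=\sum_{p\in P}\operatorname*{Res}_{z=p}\frac{\int_{\sigma z}^zB(\cdot,z_1)}{2\,\theta(z)}\,\widetilde Q_{g,n}(z;I).$$

**(c)** *The solution $\omega^0$ with $\varphi=0$ has $\omega^0_{g,n}\in V^{\otimes n}$ for stable $(g,n)$, so it is computed by the recursion in (b). For every solution, every stable $(g,n)$ and every $A$,*
$$\mathcal H_A\mathcal P_{A^c}\,\omega_{g,n}=\sum_{\Gamma\in\mathrm{Bip}_{g,n}(A)}\frac{\operatorname{wt}(\Gamma)}{|\operatorname{Aut}\Gamma|}.$$

Letting $y$ and $B$ vary in (a) gives [BS, Theorem 2.2]. Parts (b) and (c) are the two formulas given there for the inverse map.

## 3. Recursion and uniqueness

**Lemma 1.** *For an admissible family and stable $(g,n)$, the loop equations of type $(g,n)$ hold if and only if $\omega_{g,n}(z,I)-\widetilde Q_{g,n}(z;I)/\theta(z)$ is regular.*

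*Proof.* Separating the two terms of (1) that contain $\omega_{0,1}$ gives
$$\omega_{g,n}-\widetilde Q_{g,n}/\theta=\nu\,(y\,s_{g,n}-q_{g,n}).$$
This proves "only if". Conversely, if $y\,s_{g,n}-q_{g,n}$ is regular, so is its odd part $\frac12\delta\, s_{g,n}$. Then the even function $s_{g,n}$ has at most a simple pole, so it is regular. Hence $q_{g,n}$ is regular too. ∎

The form $\widetilde Q_{g,n}/\theta$ changes sign under $\sigma$, so it has no residues at $P$. By Lemma 1, the stable forms of a solution have none either. Therefore the $\varphi_{g,n}$ are holomorphic, and they are clearly symmetric.

Lemma 1 also gives
$$\mathcal P_1\omega_{g,n}=\mathcal P_1\big(\widetilde Q_{g,n}/\theta\big). \tag{5}$$
Averaging the residue on the right over $z\mapsto\sigma z$ yields (b).

Suppose that two solutions have the same $\varphi$ and agree before $(g,n)$. Let $\eta$ be their difference in type $(g,n)$. By (5), $\mathcal P_1\eta=0$. By symmetry, $\mathcal P_j\eta=0$ for every $j$. Hence $\eta=\mathcal H_1\cdots\mathcal H_n\eta=0$. So the map in (a) is injective.

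## 4. Existence and the graph formula

We need one solution to start from. The following result of Eynard and Orantin is proved in §5.

**Proposition 2.** *There is a solution $\omega^0$ with $\omega^0_{g,n}\in V^{\otimes n}$ for all stable $(g,n)$.*

Let $\varphi$ be any family of symmetric holomorphic forms. For stable $(g,n)$, define
$$\omega_{g,n}=\sum_A\ \sum_{\Gamma\in\mathrm{Bip}_{g,n}(A)}\frac{\operatorname{wt}(\Gamma)}{|\operatorname{Aut}\Gamma|}. \tag{6}$$
This form is symmetric, since relabelling the leaves permutes the graphs.

The weight of a graph in $\mathrm{Bip}_{g,n}(A)$ is a finite sum of products of a holomorphic form in the variables $A$ with elements of $V$ in the other variables. So the family is admissible, and $\mathcal H_A\mathcal P_{A^c}$ picks out exactly the summand of (6) indexed by $A$. If $A$ contains all the leaves, there is no black vertex, and this summand is $\varphi_{g,n}$.

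By injectivity, (a) and (c) will follow once we show that (6) satisfies the loop equations.

**Moving all leaves to black vertices.** On every leaf at a white vertex, insert a bivalent black vertex of genus $0$, with factor $\omega^0_{0,2}=B$. This changes neither the automorphisms nor, by (4), the weight.

The graphs so obtained form the set $G_{g,n}$ of connected graphs of genus $g$ with $n$ leaves in which

- white vertices are stable and carry no leaves;
- every black vertex carries a leaf, but need not be stable.

By (2), such a graph is of stable type as soon as it has an edge. So $G_{0,1}$ and $G_{0,2}$ each consist of a single black vertex, and $\omega_{g,n}$ is the sum over $G_{g,n}$ for *all* $(g,n)$.

From now on we number the edges. This replaces $1/|\operatorname{Aut}\Gamma|$ by $1/e!$, where $e$ is the number of edges.

**Lemma 3.** *Let $S^0,Q^0$ be the expressions $S,Q$ formed from $\omega^0$. Then $S_{g,n}(z;I)$ and $Q_{g,n}(z;I)$ are given by the same graph sum as $\omega_{g,n}(z,I)$, with the factor $\omega^0_{h,d}(z,\dots)$ at the vertex carrying $z$ replaced by $S^0_{h,d}(z;\dots)$ and $Q^0_{h,d}(z;\dots)$ respectively.*

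*Proof.* For $S$ this is linearity.

By (1), $Q_{g,n}$ is a sum over graphs with leaves $z,\sigma z,I$. Such a graph is either connected of genus $g-1$, or has two components of total genus $g$, one containing $z$ and the other $\sigma z$. In both cases the coefficient is $1/e!$, because the edge numbers can be shared between two components in $e!/(e_1!\,e_2!)$ ways.

Fuse the leaves $z$ and $\sigma z$ into one leaf $z$. If they lie on the same vertex, raise its genus by one. Otherwise merge their two vertices and add the genera. The result lies in $G_{g,n}$.

The preimages of a graph in $G_{g,n}$ are obtained by undoing this at the vertex carrying $z$. We either lower its genus by one, or distribute its genus and its other edges and leaves between two vertices. Every such choice is allowed, since each new vertex has a leaf and need not be stable. These choices are exactly the terms of $Q^0_{h,d}$ in (1). ∎

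Now fix distinct points $I$ outside $P$. Let $\gamma$ be a union of small disjoint circles around the points of $P\cup I$, and let $z$ be close to $P$.

Every black vertex has a leaf, so no factor $B$ joins two edge variables. Hence, in any edge variable, the poles of the black factors lie in $P\cup I\cup\{z,\sigma z\}$, inside $\gamma$. These poles have no residues. Each pairing (3) is therefore an integral $\frac1{2\pi i}\oint_\gamma$ against a fixed primitive of the white factor.

By Lemma 3 and the loop equations for $\omega^0$, both $s_{g,n}$ and $q_{g,n}$ are finite sums of integrals, over fixed contours, of expressions holomorphic in $z$ near $P$. So they are regular. This proves the Theorem, given Proposition 2.

## 5. Proof of Proposition 2

Let $(g,n)$ be stable. Suppose that all earlier $\omega^0_{h,m}$ have been constructed, are symmetric, satisfy their loop equations, and lie in $V^{\otimes m}$ when stable. Form $\widetilde Q_{g,n}$ from them and put
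$$E=\mathcal P_1\big(\widetilde Q_{g,n}/\theta\big).$$

Each variable of $I$ enters a term of $\widetilde Q_{g,n}(z;I)$ through a stable form, through $B(z,\cdot)$, or through $B(\sigma z,\cdot)$. So the Laurent coefficients of $\widetilde Q_{g,n}$ at $z=p$ lie in $V^{\otimes(n-1)}$, and $E\in V^{\otimes n}$. Also $E-\widetilde Q_{g,n}/\theta$ is regular. By Lemma 1, we may take $\omega^0_{g,n}=E$ as soon as $E$ is symmetric.

The form $E$ is symmetric in its last $n-1$ variables. It remains to show, for $n\ge2$, that
$$E(z_1,z_2,I)=E(z_2,z_1,I),$$
where $I$ now has $n-2$ elements. Elements of $V$ are determined by their germs at $P$, so we may fix $I$ to consist of distinct points near $P$ and not in $P$.

Put $k=g+n-1$. For the rest of the proof, set $\omega^0_{g,n}$ and all later forms equal to zero.

### Step 1. The loop equations in terms of moments

For a nonempty finite set $D$ of points near $P$ and not in $P$, put
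$$W(D)=\sum_{h\geq 0}\hbar^{\,h+|D|-1}\,\frac{\omega^0_{h,|D|}(D)}{\prod_{c\in D}dx(c)} .$$
Introduce commuting symbols $Y(c)$. On polynomials of degree at most one in each symbol, define a linear functional by $\langle1\rangle=1$ and
$$\Big\langle\prod_{c\in C}Y(c)\Big\rangle=\sum_{\pi\text{ partition of }C}\ \prod_{D\in\pi}W(D).$$

Subtracting a scalar from $Y(c)$ just subtracts it from the weight of the block $\{c\}$. Put $X(c)=Y(c)-y(c)$ and $X_J=\prod_{c\in J}X(c)$. Then $\langle X_J\rangle=O(\hbar)$ for $J\neq\emptyset$.

Write $a=Y(z)$ and $a'=Y(\sigma z)$. Sorting partitions by the blocks containing $z$ and $\sigma z$ gives
$$
\begin{aligned}
\langle (a+a')X_J\rangle&=\sum_{K\subseteq J}\sum_{h\geq0}\hbar^{\,h+|K|}\,s_{h,|K|+1}(z;K)\,\langle X_{J\setminus K}\rangle,\\
\langle aa'X_J\rangle&=\sum_{K\subseteq J}\sum_{h\geq0}\hbar^{\,h+|K|}\,q_{h,|K|+1}(z;K)\,\langle X_{J\setminus K}\rangle .
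\end{aligned}
$$
Here $s$ and $q$ are formed from the truncated family and divided by $dx$ in the variables $K$. The terms with $h+|K|<k$ are regular by induction. So, in both sums:

**(i)** the coefficients of $\hbar^j$ with $j<k$ are regular;

**(ii)** in the coefficient of $\hbar^k$, only the term with $K=J$ and $h=k-|J|$ can fail to be regular.

### Step 2. A symmetric form

Let $z,w$ range over small $\sigma$-invariant punctured discs around the points of $P$, chosen to avoid $I$. Write
$$b=Y(w),\qquad b'=Y(\sigma w),\qquad t=y(z),\qquad u=y(w),$$
$$T(z)=(a-t)(a'-t),\qquad T(w)=(b-u)(b'-u).$$
The key is the following identity, which is checked by expanding:
$$
\begin{aligned}
R&:=(a-t)(b-u)+(a'-t)(b'-u)-(a-b)(a'-b')\\
&\phantom{:}=(a+a')(b+b')-aa'-bb'-u(a+a')-t(b+b')+2tu .
\end{aligned}\tag{7}
$$
Put $\beta=\hbar/(x(z)-x(w))^2$ if $z,w$ lie in the same disc, and $\beta=0$ otherwise. Writing $[\hbar^k]$ for the coefficient of $\hbar^k$, define
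$$N(z,w)=\nu(z)\,\nu(w)\prod_{c\in I}dx(c)\cdot[\hbar^k]\Big\langle\big(T(z)T(w)-\beta R+\beta^2\big)X_I\Big\rangle .$$
Clearly $N(z,w)=N(w,z)$.

### Step 3. For fixed $w$, the form $N(z,w)+\widetilde Q_{g,n}(z;w,I)/\theta(z)$ is regular

By the second line of (7), $R$ involves $a,a'$ only through $a+a'$ and $aa'$. The factor $\beta$ is $\hbar$ times a regular function. Expressing $b,b'$ through $X(w),X(\sigma w)$, we see from (i) that $-\beta R+\beta^2$ makes a regular contribution to $N$.

For the remaining term, write
$$T(z)=aa'-t(a+a')+t^2,\qquad T(w)=X(w)X(\sigma w)-\delta(w)X(w),$$
and apply (ii).

- For $J=I\cup\{w,\sigma w\}$, the exceptional term has type $(g-1,n+1)$. It is absent or earlier than $(g,n)$, so it is regular.
- For $J=I\cup\{w\}$, the exceptional term has type $(g,n)$. In the truncated family, $S_{g,n}=0$ and $Q_{g,n}=\widetilde Q_{g,n}$.

Since $\nu(w)\delta(w)=dx(w)$ and $\nu(z)/dx(z)^2=1/\theta(z)$, the second case contributes $-\widetilde Q_{g,n}(z;w,I)/\theta(z)$, as claimed.

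### Step 4. $N$ is holomorphic on the product of the punctured discs

The only possible poles are at $z=w$ and $z=\sigma w$.

Near $z=w$, the only singular block weights are $W(z,w)$ and $W(\sigma z,\sigma w)$. Each equals $\beta$ plus a holomorphic function, because $x$ is a local coordinate away from $P$. Subtract $\beta$ from both weights in the partition sum $\langle T(z)T(w)X_I\rangle$. The result is holomorphic near $z=w$, and by inclusion–exclusion it equals
$$\Big\langle\Big(T(z)T(w)-\beta(a'-t)(b'-u)-\beta(a-t)(b-u)+\beta^2\Big)X_I\Big\rangle .$$

By the first line of (7), the bracket defining $N$ differs from this by
$$\beta\,\big\langle(a-b)(a'-b')X_I\big\rangle=\beta\,\big(f(z,z)-f(z,w)-f(w,z)+f(w,w)\big),$$
where $f(z,w)=\langle Y(z)Y(\sigma w)X_I\rangle$ is holomorphic near $z=w$. This second difference vanishes to order two at $z=w$, which cancels the pole of $\beta$.

By the second line of (7), the bracket defining $N$ is unchanged when $b$ and $b'$ are exchanged with $t,u$ held fixed. So the same argument applies at $z=\sigma w$.

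### Conclusion

Step 3 gives $\mathcal P_1N=-E$. Since $E\in V^{\otimes n}$, we get $E=\mathcal P_2E=-\mathcal P_2\mathcal P_1N$. By Step 4, this iterated residue is an integral over products of small circles:
$$E(z_1,z_2,I)=-\frac1{(2\pi i)^2}\sum_{p,p'\in P}\oint_{p}\oint_{p'}N(z,w)\int_p^zB(\cdot,z_1)\int_{p'}^wB(\cdot,z_2).$$
As $N$ is symmetric, Fubini's theorem shows that the right side is symmetric in $z_1,z_2$. This proves Proposition 2 and completes the proof of the Theorem. ∎

**Example.** Take $x=z^2/2$, $y=z$, $B=dz\,dw/(z-w)^2$ and $(g,n)=(1,2)$. The diagonal poles in the definition of $N$ cancel and leave
$$-N(z,w)=\frac{5z^4+3z^2w^2+5w^4}{8z^6w^6}\,dz\,dw,$$
which is the familiar $\omega^0_{1,2}$ of the Airy curve.

## References

[ABCO] J. E. Andersen, G. Borot, L. Chekhov, N. Orantin, *The ABCD of topological recursion*, arXiv:1703.03307.

[ABDKS1] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Degenerate and irregular topological recursion*, arXiv:2408.02608.

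[ABDKS2] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *KP integrability of non-perturbative differentials*, arXiv:2412.18592.

[ABDKS3] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Blobbed topological recursion and KP integrability*, arXiv:2505.03545.

[BBD] G. Borot, V. Bouchard, S. S. Datta, *Partial Airy ideals and coloured blobbed topological recursion*, arXiv:2610.33232.

[BE] V. Bouchard, B. Eynard, *Think globally, compute locally*, JHEP 02 (2013) 143.

[BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion, and applications*, arXiv:1303.5808.

[BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, arXiv:1502.00981.

[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.

[KS] M. Kontsevich, Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.
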